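\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\dv}{div}
\let \la=\lambda
\let \d=\delta
\let \O=\Omega

\begin{document}
\title[A short proof of a weak type estimate]
{A short proof of Lerner's weak type estimate for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerner's weak type $(1,1)$ estimate for the maximal operator $M_{\la,T_\O}$ of a rough singular integral. Seeger's microlocal estimates are replaced by a single $L^2$ inequality, which we prove directly. We also show that the logarithmic dependence on $\la$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}
Let $\O\in L^\infty(S^{n-1})$ have integral zero, and let
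$$T_\O f=\text{p.v.}\,K*f,\qquad K(x)=\frac{\O(x/|x|)}{|x|^n}.$$
The $L^p$ boundedness of $T_\O$, $1<p<\infty$, goes back to Calder\'on and Zygmund \cite{CZ}. Its weak type $(1,1)$ was obtained in the plane through the work of Christ \cite{C}, Christ and Rubio de Francia \cite{CR} and Hofmann \cite{H}. Seeger \cite{S} proved it in every dimension by a microlocal decomposition of the kernel. That decomposition also underlies the sparse bounds of Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCPO}, and the recent endpoint results for truncations of $T_\O$ in \cite{Lai,BS,W}.

For $0<\la<1$, Lerner \cite{L} introduced the operator
$$M_{\la,T}f(x)=\sup_{Q\ni x}\big(T(f\chi_{\R^n\setminus 3Q})\chi_Q\big)^*(\la|Q|).$$
Here $Q$ runs over cubes with sides parallel to the axes, and $h^*$ is the non-increasing rearrangement of $h$. He proved the following theorem, and deduced from it the sparse bound of \cite{CCPO} for bounded $\O$.

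\begin{theorem}[{\cite[Theorem 1.1]{L}}]\label{main}
For all $0<\la<1$,
$$\|M_{\la,T_\O}\|_{L^1\to L^{1,\infty}}\le C_n\|\O\|_{L^\infty(S^{n-1})}\Big(1+\log\frac1\la\Big).$$
\end{theorem}

The argument in \cite{L} mollifies $\O$. The smooth part is treated by the theory of maximal singular integrals with Dini kernels. The remainder is treated by Fourier decay estimates, the three lattice theorem, and the two main lemmas of \cite{S}.

The proof given here uses none of these. The only fact about $T_\O$ that we quote is the classical bound \cite{CZ}
\begin{equation}\label{L2}
\|T_\O\|_{L^2\to L^2}\le C_n\|\O\|_{L^\infty(S^{n-1})}.
\end{equation}
The other tools are the Calder\'on--Zygmund decomposition, the Hardy--Littlewood maximal theorem, Marcinkiewicz interpolation and Plancherel's theorem. In particular, Seeger's theorem for bounded $\O$ is reproved along the way.

Everything rests on one $L^2$ estimate for the bad part of the Calder\'on--Zygmund decomposition, Lemma \ref{key}. The use of such estimates originates with Fefferman \cite{F} and, for rough kernels, with \cite{C,CR}. The closest statement we know is due to Bhojak and Shrivastava \cite[Appendix A]{BS}. Following Honz\'ik \cite{Ho}, they obtain an $L^2$ bound with a small power gain by interpolation from Seeger's two lemmas. Our contribution is a direct proof. We keep Seeger's splitting of the kernel into narrow cones, but make no decomposition in frequency. Instead, we observe that each conical piece solves a transport equation with a small right-hand side. The pieces are then summed by the velocity averaging argument of Golse, Lions, Perthame and Sentis \cite{GLPS}; see also Perthame and Souganidis \cite{PS}, where the right-hand side carries a full derivative, as it does here.

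Three devices come from \cite{L}: cutting the kernel about $\log(1/\la)$ scales above each bad cube, applying the estimate for the bad part a second time to the cubes near $Q$, and using Chebyshev's inequality with exponent about $\log(1/\la)$.

Theorem \ref{main} is proved in Section 2. Section 3, which is independent of it, shows that the logarithm cannot be improved, a question left open in \cite{L}.

\section{Proof of Theorem \ref{main}}
\subsection{An overview of the proof}
We split the kernel acting on a bad cube $P$ at distance $\ell_P/\la$, where $\ell_P$ is the sidelength. The near part is estimated by absolute values, at the cost of $\log(1/\la)$. The far part has $L^2$ norm of order $\la^{1/2}$, which is what Chebyshev's inequality requires. The good part is estimated in $L^p$ with $p\approx 1+\log(1/\la)$.

Assume that $\|\O\|_\infty\le1$ and write $T=T_\O$. Constants implied by $\lesssim$ depend only on $n$. Let $\sigma$ be the surface measure on $S^{n-1}$ (counting measure if $n=1$), and let $M$ be the Hardy--Littlewood maximal operator over cubes. Set
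$$\langle h\rangle_{p,Q}=\Big(\frac1{|Q|}\int_Q|h|^p\Big)^{1/p},\qquad M_ph=M(|h|^p)^{1/p}.$$

\subsection{The key estimate}
Fix a smooth $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $r>0$ let
$$K^r(x)=K(x)\big(1-\varphi(|x|/r)\big).$$
Thus $|K-K^r|\le|K|$, and $K^r(x)=K(x)$ for $|x|\ge2r$.

\begin{lemma}\label{key}
Let $\cP$ be a finite family of pairwise disjoint cubes. For $P\in\cP$, let $b_P$ be supported in $P$, with $\int b_P=0$ and $\|b_P\|_1\le|P|$. Then
$$\Big\|\sum_{P\in\cP}K^{\ell_P/\la}*b_P\Big\|_2^2\lesssim\la\sum_{P\in\cP}|P|\qquad(0<\la\le1).$$
\end{lemma}

We first derive the theorem from this lemma. The lemma is proved in \S\S\ref{cones}--\ref{end}.

\subsection{The Calder\'on--Zygmund splitting}\label{cz}
By a step function we mean a finite linear combination of indicators of dyadic cubes. It suffices to prove Theorem \ref{main} for such functions. Indeed, $|T(h\chi_{\R^n\setminus3Q})|\le\|h\|_1/|Q|$ on $Q$. Hence $f_k\to f$ in $L^1$ implies $M_{\la,T}f\le\liminf_kM_{\la,T}f_k$, and Fatou's lemma applies to the level sets.

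Let $f$ be a step function. Its Calder\'on--Zygmund decomposition at height $2^{-n-1}$ gives $f=g+\sum_{P\in\cP}b_P$, where $\cP$ and $b_P$ are as in Lemma \ref{key}, and
$$\|g\|_\infty\le1,\qquad\|g\|_1\le\|f\|_1,\qquad\sum_{P\in\cP}|P|\lesssim\|f\|_1.$$
The family $\cP$ is finite, since $f$ is constant on all sufficiently small dyadic cubes. Set
$$E=\bigcup_{P\in\cP}5P,\qquad F_\la=\sum_{P\in\cP}K^{\ell_P/\la}*b_P.$$
By Lemma \ref{key},
\begin{equation}\label{EF}
|E|\lesssim\|f\|_1,\qquad\|F_\la\|_2^2\lesssim\la\|f\|_1.
\end{equation}
We will also use that
\begin{equation}\label{dist}
|x-z|_\infty\ge2\ell_P\qquad(x\notin E,\ z\in P\in\cP).
\end{equation}

\subsection{The growth of the $L^p$ norms}
\begin{lemma}\label{Lp}
There is $C_0=C_0(n)$ such that $\|T\|_{L^p\to L^p}\le C_0p$ for all $p\ge3$.
\end{lemma}

\begin{proof}
For a step function $f$, (\ref{dist}) gives $Tf=Tg+F_1$ a.e. outside $E$. By (\ref{L2}) and (\ref{EF}),
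$$|\{|Tf|>1\}|\le|E|+\|Tg+F_1\|_2^2\lesssim\|f\|_1.$$
By homogeneity and density, $T$ is of weak type $(1,1)$ on $L^1\cap L^2$. Marcinkiewicz interpolation with (\ref{L2}) gives
$$\|T\|_{L^q\to L^q}^q\lesssim\frac1{q-1}+\frac1{2-q}\qquad(1<q<2).$$
Hence $\|T\|_{L^q\to L^q}\lesssim1/(q-1)$ for $1<q\le3/2$. The same holds for the transpose of $T$, which corresponds to $\O(-\theta)$. Take $q=p/(p-1)$ and use duality.
\end{proof}

\subsection{A pointwise estimate}
Fix $0<\la<1$ and let $p=3+\log(1/\la)$. With the notation of \S\ref{cz}, define
$$\cN(x)=\sum_{P\in\cP}\int_{\ell_P\le|x-z|\le4\sqrt n\,\ell_P/\la}\frac{|b_P(z)|}{|x-z|^n}\,dz.$$
By Fubini's theorem, $\|\cN\|_1\lesssim p\|f\|_1$.

\begin{lemma}\label{point}
For every $x\notin E$,
$$M_{\la,T}f(x)\lesssim p+M_p(Tg)(x)+\cN(x)+\la^{-1/2}M_2F_\la(x).$$
\end{lemma}

\begin{proof}
Fix a cube $Q\ni x$, and let $\cP_Q$ be the family of those $P\in\cP$ that meet $3Q$. If $z\in P\cap3Q$, then $2\ell_P\le|x-z|_\infty\le2\ell_Q$ by (\ref{dist}), and so $P\subset5Q$. Therefore
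\begin{equation}\label{pack}
\sum_{P\in\cP_Q}|P|\le5^n|Q|.
\end{equation}
On $Q$ we have $T(f\chi_{\R^n\setminus3Q})=h_1+h_2+h_3+h_4$, where
\begin{align*}
h_1&=Tg-T(g\chi_{3Q}),&
h_2&=\sum_{P\in\cP_Q}T(b_P\chi_{\R^n\setminus3Q}),\\
h_3&=\sum_{P\notin\cP_Q}(K-K^{\ell_P/\la})*b_P,&
h_4&=F_\la-\sum_{P\in\cP_Q}K^{\ell_P/\la}*b_P.
\end{align*}

By Lemma \ref{Lp} and $\|g\|_\infty\le1$, we have $\langle h_1\rangle_{p,Q}\lesssim M_p(Tg)(x)+p$.

If $y\in Q$ and $z\notin3Q$, then $|y-z|\ge\ell_Q$. Together with (\ref{pack}), this gives $|h_2|\le5^n$ on $Q$.

For the same $y$ and $z$ we also have $|x-z|\le2\sqrt n\,|y-z|$. The kernel $(K-K^{\ell_P/\la})(y-z)$ is at most $|y-z|^{-n}$ in modulus, and vanishes unless $|y-z|\le2\ell_P/\la$. Together with (\ref{dist}), this gives $|h_3|\lesssim\cN(x)$ on $Q$.

Lemma \ref{key} applied to $\cP_Q$, along with (\ref{pack}), gives $\langle h_4\rangle_{2,Q}\lesssim M_2F_\la(x)+\la^{1/2}$.

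Finally, by Chebyshev's inequality,
$$\big(T(f\chi_{\R^n\setminus3Q})\chi_Q\big)^*(\la|Q|)\le\Big(\frac2\la\Big)^{1/p}\langle h_1+h_2+h_3\rangle_{p,Q}+\Big(\frac2\la\Big)^{1/2}\langle h_4\rangle_{2,Q}.$$
Since $(2/\la)^{1/p}\le4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The weak type $(1,1)$ of $M$, Lemma \ref{Lp} and (\ref{EF}) yield
\begin{align*}
|\{M_p(Tg)>C_0p\}|&\lesssim(C_0p)^{-p}\|Tg\|_p^p\le\|g\|_p^p\le\|f\|_1,\\
|\{M_2F_\la>\la^{1/2}\}|&\lesssim\la^{-1}\|F_\la\|_2^2\lesssim\|f\|_1.
\end{align*}
Also $|\{\cN>p\}|+|E|\lesssim\|f\|_1$. By Lemma \ref{point}, $|\{M_{\la,T}f>C_np\}|\lesssim\|f\|_1$. Replacing $f$ by $C_npf/\alpha$, we obtain $|\{M_{\la,T}f>\alpha\}|\lesssim p\|f\|_1/\alpha$ for every $\alpha>0$.
\end{proof}

It remains to prove Lemma \ref{key}.

\subsection{A reduction to narrow cones}\label{cones}
The function $\psi(t)=\varphi(t/2)-\varphi(t)$ is supported in $[1,4]$, and $1-\varphi(t)=\sum_{j\ge0}\psi(2^{-j}t)$. For $0<\d\le1$ set
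$$K_P(x)=K(x)\psi(\d|x|/\ell_P),\qquad u=\sum_{P\in\cP}K_P*b_P.$$
It suffices to show that
\begin{equation}\label{single}
\|u\|_2^2\lesssim\d\sum_{P\in\cP}|P|.
\end{equation}
Indeed, Lemma \ref{key} then follows by taking $\d=2^{-j}\la$ and summing the $L^2$ norms over $j\ge0$.

Write $x=r\theta$ with $r=|x|$. For $e\in S^{n-1}$, the cap $\{\theta:|\theta-e|\le\d\}$ has measure $\gamma\gtrsim\d^{n-1}$, independent of $e$. Set
$$a_e(\theta)=\gamma^{-1}\O(\theta)\chi_{\{|\theta-e|\le\d\}},\qquad k_{P,e}(r\theta)=a_e(\theta)r^{-n}\psi(\d r/\ell_P).$$
Since $\int a_e(\theta)\,d\sigma(e)=\O(\theta)$, we have
\begin{equation}\label{avg}
u=\int_{S^{n-1}}u_e\,d\sigma(e),\qquad\text{where}\quad u_e=\sum_{P\in\cP}k_{P,e}*b_P.
\end{equation}

\subsection{A transport equation}
Fix $e$ and write $k_P=k_{P,e}$. Although $k_P$ is rough in $\theta$, it is smooth in $r$. Integrating by parts in $r$ against a test function, we get, in the sense of distributions,
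$$\dv(\theta k_P)=G_P,\qquad G_P(r\theta)=a_e(\theta)r^{1-n}\frac{d}{dr}\big(r^{-1}\psi(\d r/\ell_P)\big).$$
Therefore
$$e\cdot\nabla k_P=\dv V_P+G_P,\qquad V_P=(e-\theta)k_P.$$
The functions $k_P$, $V_P$ and $G_P$ are supported in
$$S_P=\{r\theta:\ \ell_P/\d\le r\le4\ell_P/\d,\ |\theta-e|\le\d\}.$$
Since $|a_e|\lesssim\d^{1-n}$, they satisfy
\begin{equation}\label{size}
|k_P|\lesssim\frac{\d}{|P|},\qquad|V_P|\lesssim\frac{\d^2}{|P|},\qquad|G_P|\lesssim\frac{\d^2}{\ell_P|P|}.
\end{equation}

The cancellation of $b_P$ turns $G_P*b_P$ into a divergence as well. Let $c_P$ be the center of $P$, and set
$$H_P(x)=-\int_P\int_0^1(y-c_P)\,G_P\big(x-c_P-t(y-c_P)\big)\,b_P(y)\,dt\,dy.$$
Then
$$\dv H_P(x)=\int_P\big(G_P(x-y)-G_P(x-c_P)\big)b_P(y)\,dy=G_P*b_P(x).$$
For smooth $G_P$ the first equality is the fundamental theorem of calculus in $t$, and in general it follows by mollification. We conclude that
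\begin{equation}\label{transport}
e\cdot\nabla u_e=\dv w_e,\qquad\text{where}\quad w_e=\sum_{P\in\cP}(V_P*b_P+H_P).
\end{equation}
Moreover, (\ref{size}) and $\|b_P\|_1\le|P|$ imply
\begin{equation}\label{tubes}
\d|u_e|+|w_e|\lesssim\d^2\sum_{P\in\cP}\chi_{P+S_P}.
\end{equation}

\subsection{Estimate of $u_e$ and $w_e$}
Let $L$ be the linear map with $Le=\d e$ that is the identity on $e^\perp$. It has norm at most $1$, so for $r\theta\in S_P$,
$$|L(r\theta)|\le r(|Le|+|\theta-e|)\le8\ell_P.$$
Hence both $P$ and $P+S_P$ lie in the ellipsoid
$$D_P=\{x:|L(x-c_P)|\le(8+\sqrt n)\ell_P\},\qquad|D_P|=C_n|P|/\d.$$

Let $M^L$ be the uncentered maximal operator over the ellipsoids $L^{-1}B$, where $B$ is a ball. The change of variables $L$ turns it into the Hardy--Littlewood operator over balls, so $\|M^L\|_{L^2\to L^2}\lesssim1$. We now use a standard duality argument (cf. \cite{FS}). For $h\ge0$, since $P\subset D_P$ and the cubes $P$ are disjoint,
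$$\sum_{P}\d\int_{D_P}h\lesssim\sum_{P}\int_PM^Lh\lesssim\Big(\sum_P|P|\Big)^{1/2}\|h\|_2.$$
Thus $\|\d\sum_P\chi_{D_P}\|_2^2\lesssim\sum_P|P|$. By (\ref{tubes}), uniformly in $e$,
\begin{equation}\label{uw}
\d^2\|u_e\|_2^2+\|w_e\|_2^2\lesssim\d^2\sum_{P\in\cP}|P|.
\end{equation}

\subsection{Conclusion of the proof}\label{end}
The functions $u_e$ and $w_e$ are bounded and compactly supported. Let $\xi\ne0$ and $\xi'=\xi/|\xi|$. By (\ref{transport}), $(e\cdot\xi')\widehat u_e(\xi)=\xi'\cdot\widehat w_e(\xi)$, and so
$$\big(\d^2+(e\cdot\xi')^2\big)|\widehat u_e(\xi)|^2\le\d^2|\widehat u_e(\xi)|^2+|\widehat w_e(\xi)|^2.$$
By (\ref{avg}) and the Cauchy--Schwarz inequality,
$$|\widehat u(\xi)|^2\le\int_{S^{n-1}}\frac{d\sigma(e)}{\d^2+(e\cdot\xi')^2}\int_{S^{n-1}}\big(\d^2|\widehat u_e(\xi)|^2+|\widehat w_e(\xi)|^2\big)\,d\sigma(e).$$
Since $\sigma\{e:|e\cdot\xi'|\le t\}\lesssim t$ for all $t>0$, the first integral is $\lesssim\sum_{j\ge0}(2^j\d)^{-1}\lesssim1/\d$. Integrating in $\xi$ and using Plancherel's theorem and (\ref{uw}), we obtain (\ref{single}). This proves Lemma \ref{key}, and with it Theorem \ref{main}. \qed

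\section{Sharpness of the logarithm}
We have not seen the following example in the literature.

\begin{theorem}\label{sharp}
Let $n\ge2$. There is $\O$ with $\|\O\|_\infty=1$ and integral zero such that, for all sufficiently small $\la$,
$$\|M_{\la,T_\O}\|_{L^1\to L^{1,\infty}}\ge c_n\log\frac1\la.$$
\end{theorem}

\begin{proof}
For $0<\eta<1$ let
$$A=\bigcup_{v\in{\mathbb Z}^n\setminus\{0\}}\big\{\theta\in S^{n-1}:\big|\theta-v/|v|\big|<\eta|v|^{-n-1}\big\}.$$
Since $n\ge2$, we have $\sigma(A)\lesssim\eta\sum_v|v|^{-n-1}\lesssim\eta$. Fix $\eta=\eta(n)$ so that $\sigma(A)\le\sigma(A^c)$. Let $\O=1$ on $A$ and $\O=-\sigma(A)/\sigma(A^c)$ on $A^c$.

For an integer $N\ge4$, set $Y=\{1,\dots,N\}^n$, $\varepsilon=\frac\eta4(\sqrt nN)^{-n-1}$ and
$$f=\frac1{|B(0,\varepsilon)|}\sum_{z\in Y}\chi_{B(z,\varepsilon)}.$$
Let $y\in Y$, and let $Q_y$ be the unit cube centered at $y$. For $z\in Y$, the ball $B(z,\varepsilon)$ lies outside $3Q_y$ if $|y-z|_\infty\ge2$, and inside it otherwise. In the first case, take $y'\in B(y,\varepsilon)$ and $z'\in B(z,\varepsilon)$. The directions of $y'-z'$ and $y-z$ differ by at most $2\varepsilon<\eta|y-z|^{-n-1}$, so the direction of $y'-z'$ belongs to $A$. Therefore
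$$T_\O(f\chi_{\R^n\setminus3Q_y})(y')\gtrsim\sum_{z\in Y,\ |y-z|_\infty\ge2}|y-z|^{-n}\gtrsim\log N\qquad(y'\in B(y,\varepsilon)).$$

Suppose that $\la<|B(0,\varepsilon)|=c_nN^{-n(n+1)}$. Then $M_{\la,T_\O}f\gtrsim\log N$ on $\bigcup_{y\in Y}Q_y$, a set of measure $N^n=\|f\|_1$. Taking the largest such $N$ completes the proof.
\end{proof}

Every $M_{\la,T_\O}f(x)$ is bounded by $\sup_{Q\ni x}\|T_\O(f\chi_{\R^n\setminus3Q})\|_{L^\infty(Q)}$. Hence, for the $\O$ above, this last operator is not of weak type $(1,1)$. This answers another question from the introduction of \cite{L}.

\end{document}
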